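# Tate duality and transfer for Gorenstein algebras over any commutative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linckelmann proved that Tate duality commutes with transfer in the Hochschild cohomology of symmetric algebras, first over fields and later over complete discrete valuation rings. We prove this for all Gorenstein algebras over an arbitrary commutative ring, for complexes of bimodules, and with coefficients. The proof rests on a trace formula that needs no finiteness or Gorenstein hypothesis on the algebras. We also answer, negatively and in every characteristic, the question that motivated Linckelmann's theorem: the Castelnuovo–Mumford regularity of the Hochschild cohomology of a symmetric algebra is not invariant under separable equivalence.

## 1. Introduction

### Previous results

Let $A,B$ be symmetric algebras and let $M$ be an $A$-$B$-bimodule that is finitely generated projective on each side. Linckelmann showed that the transfers $\mathrm{tr}_M$ and $\mathrm{tr}_{M^\vee}$ on Tate–Hochschild cohomology are adjoint under Tate duality in two situations:

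* over a field [L1, Theorem 1.1];
* over a complete discrete valuation ring with fraction field $K$ of characteristic zero, when $K\otimes A$ and $K\otimes B$ are semisimple [L2, Theorem 1.2].

The two proofs are different, and both use the symmetrising forms. To my knowledge these are the best results of this kind.

Duality alone is known more generally: see [AR, Bu, IK] for modules, and [BJ, Ar] for Tate–Hochschild cohomology over a field. Pan [P] studies transfer for Frobenius algebras related by a stable equivalence of Morita type.

The motivation given in [L1, Remark 1.3] is the question whether the regularity of the Hochschild cohomology of symmetric algebras is invariant under separable equivalence. For blocks of finite groups this regularity is zero [KL].

### Notation

Fix a commutative ring $R$ and an injective $R$-module $E$. All algebras are $R$-algebras that are projective over $R$.

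For an algebra $\Lambda$, let $\widehat D(\Lambda)$ be the Verdier quotient of the unbounded derived category $D(\Lambda)$ by the perfect complexes. Put
$$\widehat{\mathrm{Ext}}^n_\Lambda(U,V)=\mathrm{Hom}_{\widehat D(\Lambda)}(U,V[n]),\qquad \widehat{HH}^n(A,X)=\widehat{\mathrm{Ext}}^n_{A^e}(A,X).$$
In the settings of [L1, L2] these are the usual Tate groups [Bu].

Juxtaposition of complexes means derived tensor product, and $EX=E\otimes_R^LX$. Formulas involving elements are read on K-projective resolutions, with the Koszul sign rule.

Call $A$ **Gorenstein** if it is finitely generated projective over $R$ and $\omega_A=\mathrm{Hom}_R(A,R)$ is perfect as a left and as a right $A$-module. This includes symmetric and Frobenius algebras over any $R$. Over a field it is the Iwanaga–Gorenstein condition.

A complex $M$ of $A$-$B$-bimodules is **biperfect** if it is perfect on each side. Put
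$$M^\ell=\mathrm{RHom}_A(M,A),\qquad M^r=\mathrm{RHom}_{B^{op}}(M,B).$$
There are adjunction units $c^r:A\to MM^r$ and $c^\ell:B\to M^\ell M$, and bimodule maps
$$\kappa^r:M\omega_BM^r\to\omega_A,\qquad m\otimes\theta\otimes\beta\mapsto\big(a\mapsto\theta(\beta(am))\big),$$
$$\kappa^\ell:M^\ell\omega_AM\to\omega_B,\qquad \alpha\otimes\theta\otimes m\mapsto\big(b\mapsto\theta(\alpha(mb))\big).$$
Under $(M^\ell)^r=M$, the maps $c^r,\kappa^r$ of $M^\ell$ are the maps $c^\ell,\kappa^\ell$ of $M$.

A morphism $\varphi:MYM^r\to X$ in $D(A^e)$ defines a **transfer**
$$\mathrm{tr}_{M,\varphi}:\widehat{HH}^*(B,Y)\to\widehat{HH}^*(A,X),\qquad y\mapsto\varphi\circ(1\otimes y\otimes1)\circ c^r.$$
We use the same symbol after tensoring the coefficients with $E$. For a biperfect complex $X$ of $A$-bimodules put $X^\dagger=\omega_A\omega_AX^r$.

### Results

**Theorem A.** *Let $A,B$ be Gorenstein $R$-algebras. Let ${}_AM_B$, ${}_AX_A$ and ${}_BY_B$ be biperfect complexes, and let $n\in\mathbb Z$.*

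**(a)** *There is a canonical pairing $\langle-,-\rangle_A$ inducing an isomorphism*
$$\widehat{HH}^{n-1}(A,EX^\dagger)\cong\mathrm{Hom}_R\big(\widehat{HH}^{-n}(A,X),E\big).$$

**(b)** *Every $\varphi:MYM^r\to X$ determines a canonical $\varphi^\dagger:M^\ell X^\dagger M\to Y^\dagger$ such that*
$$\langle x,\mathrm{tr}_{M,\varphi}\,y\rangle_A=\langle\mathrm{tr}_{M^\ell,\varphi^\dagger}\,x,y\rangle_B$$
*for all $x\in\widehat{HH}^{n-1}(A,EX^\dagger)$ and $y\in\widehat{HH}^{-n}(B,Y)$.*

**(c)** *Canonically $\omega_A^\dagger=\omega_A$ and $(\kappa^r)^\dagger=\kappa^\ell$. Thus every biperfect $M$ has a transfer*
$$\mathrm{tr}_M=\mathrm{tr}_{M,\kappa^r}:\widehat{HH}^*(B,\omega_B)\to\widehat{HH}^*(A,\omega_A)$$
*that depends on no choices, and its Tate dual is $\mathrm{tr}_{M^\ell}$.*

Both of Linckelmann's theorems are special cases of (c). Section 4 checks this, and gives a version over Gorenstein base rings of any finite dimension. Part (b) also covers ordinary coefficients $X=A$, $Y=B$, for instance when $M^r\cong M^\ell$ and $\varphi$ is evaluation.

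Theorem A is deduced from a statement about arbitrary algebras $\Lambda$. Put $\omega^E_\Lambda=\mathrm{Hom}_R(\Lambda,E)$ and $\nu U=\omega^E_\Lambda U$. The formula for $\kappa^\ell$ makes sense with $\omega^E$ in place of $\omega$. A complex is *pseudo-coherent* if it has a bounded above resolution by finitely generated free modules.

**Theorem B.** *For every $\Lambda$ and $U\in D(\Lambda)$ there is an $R$-linear trace $\int_U:\widehat{\mathrm{Ext}}^{-1}_\Lambda(U,\nu U)\to E$. These traces have the following properties.*

**(a)** *Let ${}_\Lambda M_\Gamma$ be a complex of bimodules that is perfect over $\Lambda$, with $M^\ell$ perfect over $\Gamma$. For $U,V\in D(\Gamma)$ define*
$$\mathrm{tr}:\widehat{\mathrm{Ext}}^*_\Lambda(MV,\nu MU)\to\widehat{\mathrm{Ext}}^*_\Gamma(V,\nu U),\qquad h\mapsto(\kappa^\ell\otimes1)(1\otimes h)(c^\ell\otimes1).$$
*When $V=U$ and $h$ has degree $-1$, we have $\int_{MU}h=\int_U\mathrm{tr}\,h$. Hence $\mathrm{tr}$ is adjoint to $M\otimes^L_\Gamma-$ for the pairings $(g,f)\mapsto\int g\circ f$.*

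**(b)** *Let $V\in D(\Lambda)$ be pseudo-coherent with bounded cohomology. The maps*
$$\widehat{\mathrm{Ext}}^{n-1}_\Lambda(V,\nu U)\to\mathrm{Hom}_R\big(\widehat{\mathrm{Ext}}^{-n}_\Lambda(U,V),E\big)$$
*given by this pairing are bijective for all $n$ and all pseudo-coherent $U$ if and only if $\widehat{\mathrm{Ext}}^*_\Lambda(V,\omega^E_\Lambda)=0$.*

If $R=E$ is a field and $A$ is finite-dimensional, take $\Lambda=A^e$ and $V=\omega_\Lambda$ in (b). This shows that Tate duality for all finite-dimensional bimodules forces $A$ to be Gorenstein.

For the last result, recall that a finite-dimensional algebra $A$ satisfies (Fg) if $HH^*(A)$ is noetherian and $HH^*(A,X)$ is finitely generated over it for every finite-dimensional bimodule $X$.

**Theorem C.** *Over every algebraically closed field $k$ there are separably equivalent symmetric algebras $A,B$ satisfying (Fg) with*
$$\operatorname{reg}HH^*(A)=2,\qquad\operatorname{reg}HH^*(B)=0.$$
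*If $\operatorname{char}k\ne2,5$, one can take $A=k[u,y]/(u^2,(y^2-u)^2)$ and $B=A\rtimes\mathbb Z/5$. Moreover, for every $N$, some separable equivalence class contains symmetric algebras satisfying (Fg) with regularities $0,2,\dots,2N$.*

The main new statements are A(b), A(c), B(a) and C. Parts A(a) and B(b) are forms of Auslander–Reiten duality, proved here for the explicit trace and in the generality we need. The use of two partial traces in §3 follows the treatment of the Mukai pairing by Căldăraru and Willerton [CW]. Taking the trace of a finite-rank commutator in §2 is in the spirit of Tate's residue [T2].

## 2. Proof of Theorem B

### The trace

Write $U^*=\mathrm{RHom}_\Lambda(U,\Lambda)$ and $T^n(U,W)=H^n(U^*\otimes^L_\Lambda W)$. The natural map
$$\rho:U^*\otimes^L_\Lambda W\to\mathrm{RHom}_\Lambda(U,W)$$
is an isomorphism if $U$ or $W$ is perfect.

Represent $U$ and $W$ by semifree complexes. Then $W$ is the directed union of the subcomplexes $W_i$ that are spanned by finite subsets of a fixed semibasis. Each $W_i$ is perfect and is a graded direct summand of $W$. Hence
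$$U^*\otimes_\Lambda W=\varinjlim\mathrm{Hom}(U,W_i)=:\mathrm{Hom}^f(U,W).$$
This is the subcomplex of $\mathrm{Hom}(U,W)$ consisting of maps whose image lies in a finitely generated submodule. Such maps form an ideal under composition. Put
$$\widehat C(U,W)=\mathrm{Hom}(U,W)/\mathrm{Hom}^f(U,W)=\varinjlim\mathrm{Hom}(U,W/W_i).$$

**Lemma 2.1.** *We have $H^*\widehat C(U,W)=\widehat{\mathrm{Ext}}^*(U,W)$, compatibly with composition. So there is a natural long exact sequence*
$$\cdots\to T^n(U,W)\xrightarrow{\rho}\mathrm{Ext}^n(U,W)\to\widehat{\mathrm{Ext}}^n(U,W)\xrightarrow{\partial}T^{n+1}(U,W)\to\cdots.$$
*If $W[-1]\xrightarrow{\sigma}W'\xrightarrow{\pi}P\xrightarrow{p}W$ is a distinguished triangle with $P$ perfect, and $f:U\to W'$ is a morphism in $D(\Lambda)$, then*
$$\partial(\sigma^{-1}f)=\pm\,p_*\rho^{-1}(\pi f).\tag{1}$$
*The sign depends only on the convention for triangles.*

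*Proof.* Every class of degree $-1$ is a fraction $\sigma^{-1}f$ as in the statement. Since $P$ is perfect, $p$ factors through some $W_i$. So the given triangle maps to
$$W[-1]\to(W/W_i)[-1]\to W_i\to W$$
by a morphism of triangles that is the identity on $W$. This shows that $H^{-1}\widehat C\to\widehat{\mathrm{Ext}}^{-1}$ is onto, and the other degrees follow by shifting. It also reduces (1) to the displayed triangle, where (1) describes the connecting homomorphism.

If a map $U\to(W/W_i)[n]$ vanishes in $\widehat D(\Lambda)$, it factors through a perfect complex, hence through some $(W_j/W_i)[n]$. It therefore vanishes in the colimit. This proves injectivity.

Finally, let $f:U\to V/V_i$ and $g:V\to W/W_j$ be chain maps. After enlarging $j$, the map $g$ factors through $V/V_i$. The resulting composite represents the composite of the two fractions. ∎

Define a chain map
$$\mathrm{Tr}:U^*\otimes_\Lambda^L\omega^E_\Lambda\otimes_\Lambda^LU\to E,\qquad\alpha\otimes\theta\otimes x\mapsto\theta(\alpha(x)),$$
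and set
$$\int_U=\mathrm{Tr}\circ\partial:\ \widehat{\mathrm{Ext}}^{-1}(U,\nu U)\to T^0(U,\nu U)\to E.$$

### Proof of B(a)

Put $N=M^\ell$. The adjoint functors $M\otimes^L_\Gamma-$ and $N\otimes^L_\Lambda-$ preserve perfect complexes, so they descend to the quotient categories. For $h:MU\to W$, write $h'=(1\otimes h)(c^\ell\otimes1):U\to NW$ for its adjoint.

The map
$$U^*\otimes^L_\Gamma N\to(MU)^*,\qquad\alpha\otimes\beta\mapsto\big(m\otimes x\mapsto\beta(m\alpha(x))\big)$$
induces $\iota:T^0_\Gamma(U,NW)\to T^0_\Lambda(MU,W)$, naturally in $W$. By construction, $(\rho\iota\xi)'=\rho\xi$ for every $\xi$.

Let $h=\sigma^{-1}f\in\widehat{\mathrm{Ext}}^{-1}(MU,W)$, with a triangle as in Lemma 2.1. Then $h'=(N\sigma)^{-1}f'$. Applying (1) to this triangle and to its image under $N\otimes^L_\Lambda-$ gives
$$\iota\,\partial h'=\pm\,\iota\,(Np)_*\rho^{-1}\big((\pi f)'\big)=\pm\,p_*\rho^{-1}(\pi f)=\partial h.$$

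Now take $W=\nu MU$. Then
$$\int_{MU}h=\mathrm{Tr}(\iota\,\partial h'),\qquad\int_U\mathrm{tr}\,h=\mathrm{Tr}\big((\kappa^\ell\otimes1)_*\partial h'\big).$$
The two maps $U^*N\omega^E_\Lambda MU\to E$ that are applied to $\partial h'$ here coincide, because both are given by
$$\alpha\otimes\beta\otimes\theta\otimes m\otimes x\mapsto\theta\big(\beta(m\alpha(x))\big).$$
This proves the trace formula. Adjointness follows since $\mathrm{tr}(g\circ(1_M\otimes f))=\mathrm{tr}(g)\circ f$, by naturality of the unit. ∎

### Proof of B(b)

For necessity, take $U=\Lambda$.

For sufficiency, we may shift $V$ and assume $n=0$. Take $U$ and $V$ bounded above and degreewise finitely generated free. Let $W\to\nu U$ be a semifree resolution, and write $\mathbb D=\mathrm{Hom}_R(-,E)$.

The value $\mathrm{Tr}(gf)$ is defined whenever one of $f,g$ lies in $\mathrm{Hom}^f$. This gives a commutative square of complexes
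$$\begin{array}{ccc}\mathrm{Hom}^f(V,W)&\hookrightarrow&\mathrm{Hom}(V,W)\\ a\downarrow\ \ &&\ \ \downarrow b\\ \mathbb D\mathrm{Hom}(U,V)&\twoheadrightarrow&\mathbb D\mathrm{Hom}^f(U,V).\end{array}$$

The map $b$ is a quasi-isomorphism. Indeed, $\omega^E_\Lambda\otimes_\Lambda U\cong\mathbb D(U^*)$ and $\mathrm{Hom}_\Lambda(V,\mathbb D(U^*))=\mathbb D(U^*\otimes_\Lambda V)$.

The map $a$ is identified with the composite
$$V^*\otimes^L_\Lambda\omega^E_\Lambda\otimes_\Lambda U\xrightarrow{\rho\otimes1}\mathrm{Hom}_\Lambda(V,\omega^E_\Lambda)\otimes_\Lambda U=\mathbb DV\otimes_\Lambda U\to\mathbb D\mathrm{Hom}(U,V).$$
The first arrow is a quasi-isomorphism by the hypothesis and Lemma 2.1. For the last arrow we may replace $V$ by a quasi-isomorphic bounded complex, and then it is an isomorphism. So $a$ is a quasi-isomorphism too.

The cones of the two rows are therefore quasi-isomorphic. They are quasi-isomorphic to $\widehat C(V,W)$ and $\mathbb D\widehat C(U,V)[1]$ respectively. We obtain
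$$H^{-1}\widehat C(V,W)\cong H^0\mathbb D\widehat C(U,V)=\mathrm{Hom}_R(H^0\widehat C(U,V),E).$$

It remains to identify this isomorphism. Write $\delta$ for the differentials. Let $g$ have degree $-1$ with $\delta g\in\mathrm{Hom}^f$, and extend $b(g)$ to $\lambda\in\mathbb D\mathrm{Hom}(U,V)$. Up to an overall sign, the image of $g$ is $a(\delta g)-\delta\lambda$. Its value on a degree zero map $f$ with $\delta f\in\mathrm{Hom}^f$ is
$$\mathrm{Tr}(\delta g\circ f-g\circ\delta f)=\mathrm{Tr}\,\delta(gf)=\int_Ugf.\qquad∎$$

## 3. Proof of Theorem A

All algebras in this section are Gorenstein. Write $(-)^\vee=\mathrm{RHom}_R(-,R)$.

**Lemma 3.1.** *If $M$ is biperfect, so are $M^\ell$ and $M^r$.*

*Proof.* Clearly $M^\ell$ is perfect over $A^{op}$. Dualising a finite projective resolution of the right module $\omega_A$ shows that the left module $A$ lies in the thick subcategory generated by $\omega_A$. So $M^\ell$ lies in the thick subcategory of $D(B)$ generated by $\mathrm{RHom}_A(M,\omega_A)=M^\vee$.

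Since $M$ is perfect over $B^{op}$, the complex $M^\vee$ lies in the thick subcategory generated by the perfect left module $\omega_B$. Hence $M^\ell$ is perfect over $B$. The argument for $M^r$ is symmetric. ∎

Tensor products of biperfect complexes are biperfect. Tensoring with a biperfect complex preserves perfect complexes of bimodules, as one checks on a free bimodule. These functors, and natural transformations between them, therefore descend to the categories $\widehat D$.

We have $\omega^E_{A\otimes B^{op}}=E\otimes_R\omega_A\otimes_R\omega_{B^{op}}$. So $\nu Z=E\omega_AZ\omega_B$ for $Z\in D(A\otimes B^{op})$. In particular $\nu A=E\omega_A\omega_A$ over $A^e$. Let $\mu_X:X^\dagger X\to\omega_A\omega_A$ be induced by the evaluation $X^rX\to A$, and define
$$\langle x,y\rangle_A=\int_A\mu_X\circ(x\otimes1_X)\circ y.$$
In composites we suppress shifts and $E$. These are tensor factors over $R$, and all our functors and transformations commute with them.

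### Part (a)

The functor $-\otimes_A^LX$ is left adjoint to $-\otimes_A^LX^r$ on $\widehat D(A^e)$. Hence $x\mapsto\mu_X(x\otimes1)$ is an isomorphism
$$\widehat{HH}^{n-1}(A,EX^\dagger)\cong\widehat{\mathrm{Ext}}^{n-1}_{A^e}(X,\nu A).$$
It remains to check the hypotheses of Theorem B(b) for $\Lambda=A^e$, $U=A$ and $V=X$.

Both $A$ and $X$ are perfect over $R$. Any such complex is bounded and pseudo-coherent over $\Lambda$. Indeed, its top cohomology is finitely generated, so it can be killed by a map from a shifted finite free $\Lambda$-module. The cone is again perfect over $R$, and we iterate.

Next, $\omega_\Lambda$ is perfect over $\Lambda$, and $X$ is perfect over $R$. So $\rho$ is the composite of isomorphisms
$$X^*\otimes^L_\Lambda\omega_\Lambda\otimes^L_RE\ \cong\ X^\vee\otimes^L_RE\ \cong\ \mathrm{RHom}_R(X,E)=\mathrm{RHom}_\Lambda(X,\omega^E_\Lambda).$$
By Lemma 2.1, $\widehat{\mathrm{Ext}}^*_\Lambda(X,\omega^E_\Lambda)=0$, as required.

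### Part (b)

**Lemma 3.2.** *For $h\in\widehat{\mathrm{Ext}}^{-1}_{A\otimes B^{op}}(M,E\omega_AM\omega_B)$ we have*
$$\int_A(1\otimes\kappa^r)(h\otimes1_{M^r})\,c^r\ =\ \int_Mh\ =\ \int_B(\kappa^\ell\otimes1)(1_{M^\ell}\otimes h)\,c^\ell.$$

*Proof.* Put $C=B^{op}$. Apply Theorem B(a) to $\Lambda=A\otimes C$, $\Gamma=B\otimes C$, the bimodule complex $M\otimes_RC$, and $U=B$. The left dual of $M\otimes_RC$ is $M^\ell\otimes_RC$, which is perfect over $\Gamma$ by Lemma 3.1.

The maps $c^\ell,\kappa^\ell$ of $M\otimes_RC$ are the tensor products of those of $M$ with those of the regular bimodule $C$. The latter are the identities of $C$ and $\omega_C$. This gives the second equality.

The first equality follows in the same way. View $M$ as a complex of $B^{op}$-$A^{op}$-bimodules, and take $C=A$ and $U=A$. ∎

We now construct $\varphi^\dagger$. The adjoint of $\kappa^r$ is the evaluation map
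$$M\omega_B\to\mathrm{RHom}_{A^{op}}(M^r,\omega_A)=(M^r)^\vee.$$
It is an isomorphism because $M$ is perfect over $B^{op}$. Since $M^r$ is perfect over $A^{op}$, the adjoint of $1\otimes\kappa^r$ is then an isomorphism
$$\omega_AM\omega_B\cong\mathrm{RHom}_{A^{op}}(M^r,\omega_A\omega_A).$$
So there is a unique $\chi:X^\dagger MY\to\omega_AM\omega_B$ in $D(A\otimes B^{op})$ with
$$(1\otimes\kappa^r)(\chi\otimes1_{M^r})=\mu_X(1_{X^\dagger}\otimes\varphi).\tag{2}$$
Since $Y^\dagger=\mathrm{RHom}_{B^{op}}(Y,\omega_B\omega_B)$, there is a unique $\varphi^\dagger:M^\ell X^\dagger M\to Y^\dagger$ in $D(B^e)$ with
$$\mu_Y(\varphi^\dagger\otimes1_Y)=(\kappa^\ell\otimes1)(1_{M^\ell}\otimes\chi).\tag{3}$$

Given $x$ and $y$, put
$$h=\chi\circ(x\otimes1_{MY})\circ(1_M\otimes y)\ \in\ \widehat{\mathrm{Ext}}^{-1}(M,E\omega_AM\omega_B).$$
By (2), and by naturality of $1\otimes\varphi$ with respect to $x$,
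$$\begin{aligned}(1\otimes\kappa^r)(h\otimes1)c^r&=\mu_X(1\otimes\varphi)(x\otimes1_{MYM^r})(1\otimes y\otimes1)c^r\\&=\mu_X(x\otimes1_X)\circ\mathrm{tr}_{M,\varphi}(y).\end{aligned}$$
By (3), and by naturality of $c^\ell\otimes1$ with respect to $y$,
$$\begin{aligned}(\kappa^\ell\otimes1)(1\otimes h)c^\ell&=\mu_Y(\varphi^\dagger\otimes1)(1\otimes x\otimes1_{MY})(1_{M^\ell M}\otimes y)c^\ell\\&=\mu_Y(\varphi^\dagger\otimes1)(1\otimes x\otimes1_{MY})(c^\ell\otimes1_Y)\,y\\&=\mu_Y\big(\mathrm{tr}_{M^\ell,\varphi^\dagger}(x)\otimes1_Y\big)\,y.\end{aligned}$$
By Lemma 3.2 these two classes have the same trace. This is (b).

### Part (c)

The unit $A\to\omega_A\omega_A^r=\mathrm{RHom}_{A^{op}}(\omega_A,\omega_A)=A^{\vee\vee}$ is an isomorphism. It identifies $\omega_A^\dagger$ with $\omega_A$, and by the triangle identity it identifies $\mu_{\omega_A}$ with the identity. For $\varphi=\kappa^r$, equation (2) gives $\chi=1$. Then (3) gives $\varphi^\dagger=\kappa^\ell$. ∎

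## 4. Specialisations

### Base rings of higher dimension

For isolated singularities, the module $E$ can be removed from the coefficients.

**Corollary 4.1.** *Let $R$ be a noetherian Gorenstein ring of finite Krull dimension $d$, with minimal injective resolution $I^0\to\dots\to I^d=E$. In Theorem A, suppose that $A_{\mathfrak p}$ and $B_{\mathfrak p}$ are perfect as bimodules (for example, separable) for all primes $\mathfrak p$ of height less than $d$. Then*
$$\widehat{HH}^{n+d-1}(A,X^\dagger)\cong\mathrm{Hom}_R\big(\widehat{HH}^{-n}(A,X),E\big),$$
*and likewise for $B$. Under these isomorphisms, the dual of $\mathrm{tr}_{M,\varphi}$ is $\mathrm{tr}_{M^\ell,\varphi^\dagger}$.*

*Proof.* For $j<d$, the module $I^j$ is the sum of the injective hulls of the $R/\mathfrak p$ with $\mathfrak p$ of height $j$. So $I^j\otimes^L_RX^\dagger$ is a uniformly bounded direct sum of complexes of $A^e_{\mathfrak p}$-modules.

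As $A$ is pseudo-coherent over $A^e$, both sides of $\rho$ (with $U=A$) commute with this sum. On each summand, $\rho$ is the corresponding map for the perfect $A_{\mathfrak p}^e$-module $A_{\mathfrak p}$, so it is an isomorphism. Hence $\widehat{HH}^*(A,I^j\otimes^L_RX^\dagger)=0$.

It follows that the morphism $E[-d]\to I\simeq R$ induces
$$\widehat{HH}^{n-1}(A,EX^\dagger)\cong\widehat{HH}^{n+d-1}(A,X^\dagger).$$
This isomorphism comes from a morphism in $D(R)$, so it commutes with transfers. Now apply Theorem A. ∎

For example, the corollary applies to Gorenstein $\mathbb Z$-orders in semisimple $\mathbb Q$-algebras, with $E=\mathbb Q/\mathbb Z$.

### Comparison with Linckelmann's theorems

**Transfers.** Let $A,B$ be symmetric with forms $s,t$. The forms identify $\omega_A$ with $A$ and $\omega_B$ with $B$. They identify $M^\ell$ and $M^r$ with $M^\vee$, via $\alpha\mapsto s\alpha$ and $\beta\mapsto t\beta$. If $s\alpha=t\beta$, then
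$$\kappa^r(m\otimes t\otimes\beta)(a)=s(a\,\alpha(m)),\qquad\kappa^\ell(\alpha\otimes s\otimes m)(b)=t(\beta(m)\,b).$$
So $\kappa^r,\kappa^\ell,c^r,c^\ell$ are the maps $\eta_M,\eta_{M^\vee},\epsilon_{M^\vee},\epsilon_M$ of [L1, §3]. Our $\mathrm{tr}_M$ and $\mathrm{tr}_{M^\ell}$ are therefore Linckelmann's $\mathrm{tr}_M$ and $\mathrm{tr}_{M^\vee}$.

The pairings also agree, up to a sign depending only on the degree. By naturality it suffices to compare the traces for a symmetric algebra $(\Lambda,s)$.

**The trace over a field.** Let $0\to\Omega U\to P\xrightarrow{p}U\to0$ be exact with $P$ finitely generated projective, and let $(\alpha_i,x_i)$ be a dual basis of $P$. For $f:U\to\Omega U$, formula (1) gives $\int_Uf=\pm\sum_is(\alpha_i(fp(x_i)))$. Up to this sign, it is the value on $\mathrm{id}_U$ of the functional attached to $f$ in [L1, §2].

**The trace in the setting of [L2].** Here $d=1$ and $E=K/R$. Let $f$ be an endomorphism of a lattice $U$, and represent $\rho$ by a map of complexes of flat $R$-modules. Over $K$ it is a quasi-isomorphism, so there we can write $f=\rho(\xi)+\delta\eta$ with $\xi$ a cycle.

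The image of $(\xi,\eta)$ in $\mathrm{cone}(\rho)\otimes_RE$ represents, up to sign, the degree $-1$ class corresponding to $f$. Its trace is $\pm\mathrm{Tr}(\xi)=\pm s(\mathrm{hs}(f))$ modulo $R$, where $\mathrm{hs}$ is the Hattori–Stallings trace over $K\otimes\Lambda$.

Let $z$ be the relative projective element of $\Lambda$. The $K$-linear trace of $f$ is $s(z\,\mathrm{hs}(f))$, so $s(\mathrm{hs}(f))=\mathrm{trace}_K(z^{-1}f)$. This is the form of [EGKL] that is used in [L2].

## 5. Proof of Theorem C

Let $H$ be a finitely generated graded module over a polynomial ring $S$ with generators of positive even degree. A local cohomology class in $H^i_{S_+}(H)^j$ has *total degree* $i+j$, and $\operatorname{reg}H$ is the largest total degree of a nonzero class.

For a noetherian cohomology ring $H$, this is the usual regularity, computed over any such $S$ over which $H$ is finite. Regularity is additive under $\otimes_k$, by the Künneth formula for stable Koszul complexes.

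### The algebras

Choose $q\ge2$ such that $q$ and $m=2q+1$ are nonzero in $k$. One can take $q=3$ in characteristic $2$ or $5$, and $q=2$ otherwise. Put
$$A=k[u,y]/(u^q,v^q),\qquad\text{where }v=y^q-u.$$
Then $A$ is free over $C=k[u,v]/(u^q,v^q)$ with basis $1,y,\dots,y^{q-1}$.

Give $y$ weight $1$ and $u,v$ weight $q$. Let $G$ be the group of $m$-th roots of unity in $k$, with $\xi\in G$ acting in weight $i$ by $\xi^i$. Put $B=A\rtimes G$.

The algebra $A$ is an artinian complete intersection. Its socle is spanned by $z=(uvy)^{q-1}$, which has weight $(q-1)m$. The coefficient of $z$ is therefore a $G$-invariant symmetrising form on $A$. Extending it by zero on $A\xi$ for $\xi\neq1$ gives a symmetrising form on $B$.

The algebra $B$ is free over $A$ on each side, and $A$ is a direct summand of the $A$-bimodule $B$. Multiplication $B\otimes_AB\to B$ is split by $1\mapsto m^{-1}\sum_\xi\xi\otimes\xi^{-1}$. So ${}_AB_B$ and its dual ${}_BB_A$ give a separable equivalence.

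### A resolution

We use the following theorem of Tate [T1, Theorem 4]. Let $f_1,f_2$ and $h_1,h_2$ be regular sequences in a commutative noetherian ring $Q$, with $f_j=\sum_ic_{ji}h_i$. Adjoin to $Q/(f)$ exterior variables $e_i$ of homological degree $1$ and divided power variables $\sigma_j$ of degree $2$, with
$$de_i=h_i,\qquad d\sigma_j=\sum_ic_{ji}e_i.$$
The result is a free resolution of $Q/(h)$ over $Q/(f)$.

Write $(x_1,x_2)=(u,y)$ and $(f_1,f_2)=(u^q,v^q)$. Choose weight-homogeneous polynomials $c_{ji}$ with
$$f_j(x')-f_j(x)=\sum_ic_{ji}(x,x')(x_i'-x_i).\tag{4}$$
Tate's theorem for $Q=A[x_1',x_2']$, with the sequences $f_j(x')$ and $h_i=x_i'-x_i$, gives a weight-graded free resolution $F$ of $A$ over $A^e$.

The operators $s=\partial/\partial\sigma_1$ and $t=\partial/\partial\sigma_2$ are commuting chain endomorphisms of $F$. They act on Hochschild cohomology as multiplication by two classes in $HH^2(A)$. Put $S=k[s,t]$.

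For every finite-dimensional bimodule $X$, the complex $\mathrm{Hom}_{A^e}(F,X)$ is finitely generated over $S$. So $A$ satisfies (Fg), and the same argument applies to its tensor powers. Since (Fg) is invariant under separable equivalence [Be], $B$ satisfies it too.

Because $c_{ji}(x,x)=\partial f_j/\partial x_i$, the complex $\mathrm{Hom}_{A^e}(F,A)$ is a Koszul complex $\mathcal K=A[s,t]\otimes\bigwedge(a,b)$, with $a,b$ of cohomological degree $1$. After rescaling $a$ and $b$, its differential is
$$da=\alpha:=su^{q-1}-tv^{q-1},\qquad db=tv^{q-1}y^{q-1}.$$
The weights of $a,b,s,t$ are $-q,-1,-q^2,-q^2$.

### The regularity of $HH^*(A)$

The element $\varepsilon=ua+yb$ has degree $1$ and weight $0$. It is a cycle, because $y^q=u+v$ and $u^q=v^q=0$. Let $L$ be the Koszul complex $C[s,t]\,a\to C[s,t]$ on $\alpha$.

A basis of $\mathcal K$ over $C[s,t]$ consists of
$$y^j,\quad y^ja,\quad y^j\varepsilon,\quad y^ja\varepsilon\qquad(0\le j\le q-2)$$
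together with $y^{q-1}$, $y^{q-1}a$, $b$ and $ab$. Hence, as a complex of $S$-modules,
$$\mathcal K=\mathcal K'\oplus\bigoplus_{j=0}^{q-2}\big(y^jL\oplus y^jL\varepsilon\big),\tag{5}$$
where $\mathcal K'$ is spanned by the last four basis elements. This decomposition respects weights.

The complex $\mathcal K'$ is the Koszul complex over $C[s,t]$ on $(\alpha,tv^{q-1})$, or equivalently on $(su^{q-1},tv^{q-1})$. It is thus the tensor product of two copies of the Koszul complex on $su^{q-1}$ over $k[u,s]/(u^q)$.

The cohomology of one copy is a direct sum of $k$ in degree $0$ and free $k[s]$-modules generated in degrees $0$ and $1$. It has regularity $0$. So $\operatorname{reg}H(\mathcal K')=0$.

To compute $H(L)$, note that for $i,j\geq1$,
$$\alpha u^i=-t\,u^iv^{q-1},\qquad\alpha v^j=s\,u^{q-1}v^j,\qquad\alpha u^iv^j=0.$$
Put $w=(uv)^{q-1}$ and $\gamma=su^{q-1}+tv^{q-1}$. Then $H(L)=\operatorname{coker}\alpha\oplus(\ker\alpha)a$ is the direct sum of the following $S$-modules.

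| Summand | Regularity |
|---|---|
| $S\,u^iv^j$ for $0\le i,j\le q-2$ | $-2$ |
| $(S/t)\,u^iv^{q-1}$ and $(S/s)\,u^{q-1}v^i$ for $1\le i\le q-2$ | $-1$ |
| $(Su^{q-1}\oplus Sv^{q-1})/S\alpha$ | $-1$ |
| $(S/(s,t))\,w$ | $0$ |
| $S\,u^iv^ja$ for $1\le i,j\le q-1$ | $-1$ |
| $S\,\gamma a$ | $1$ |

For the free summands, we use that the local cohomology of $S$ is $H^2_{S_+}(S)=s^{-1}t^{-1}k[s^{-1},t^{-1}]$, in total degrees $-2,-4,\dots$. The third summand is the ideal $(s,t)$, shifted so that its generators have degree $0$. Its $H^1_{S_+}$ is $k$ in total degree $-1$, and its $H^2_{S_+}$ lies in lower total degrees.

Multiplying by $\varepsilon$ raises total degree by $1$. By (5), the part of the local cohomology of $HH^*(A)$ in positive total degree has the following basis, for $0\le j\le q-2$:
$$y^jw\,\varepsilon,\qquad s^{-1}t^{-1}y^j\gamma a,\qquad s^{-1}t^{-1}y^j\gamma a\,\varepsilon.\tag{6}$$
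Their total degrees are $1$, $1$ and $2$. Hence $\operatorname{reg}HH^*(A)=2$.

Since $\gamma$ has weight $-q$, each class in (6) has weight
$$2q(q-1)+j\equiv j-(q-1)\not\equiv0\pmod m.$$
So the span of these classes contains no nonzero $G$-invariant. Local cohomology may be computed over $S'=k[s^m,t^m]$, on which $G$ acts trivially, so it commutes with taking $G$-invariants. Therefore
$$\operatorname{reg}HH^*(A)^G\le0.\tag{7}$$

### The regularity of $HH^*(B)$

Since $|G|$ is invertible in $k$, restriction of cochains is an isomorphism of graded algebras [Şt]
$$HH^*(B)\cong HH^*(A,B)^G=\bigoplus_{\xi\in G}HH^*(A,A\xi)^G.\tag{8}$$

Let $\xi\ne1$. As $q$ is prime to $m$, none of $\xi,\xi^q,\xi^{q^2}$ equals $1$. Substituting $x'=\xi(x)$ in (4) gives
$$(\xi^{q^2}-1)f_j=\sum_ic_{ji}(x,\xi(x))\,h_i,\qquad(h_1,h_2)=\big((\xi^q-1)u,\ (\xi-1)y\big).$$
Apply Tate's theorem again, now with $Q=k[u,y]$. It shows that $F\otimes_{A^e}A\xi$ is a free resolution of $k$ over $A$. Consequently
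$$HH^*(A,A\xi)\cong\mathrm{Ext}^*_A(k,A).$$
As $A$ is self-injective, this is one-dimensional and lies in degree $0$. It is spanned by $z\xi$, which is $G$-invariant.

By (8), the $S'$-module $HH^*(B)$ is the direct sum of $HH^*(A)^G$ and $m-1$ copies of $k$ in degree $0$. Together with (7), this gives $\operatorname{reg}HH^*(B)=0$.

### Arbitrarily large differences

The algebras $A^{\otimes i}\otimes B^{\otimes(N-i)}$, for $0\le i\le N$, are symmetric and separably equivalent to $A^{\otimes N}$. They therefore satisfy (Fg). By the Künneth formula for Hochschild cohomology and the additivity of regularity, their Hochschild cohomology has regularity $2i$. ∎
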